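\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,slashed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TLip}{\mathsf{T}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\LH}{\mathbb{L}_H}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\prop}{\mathsf{\Lambda}^{\ast}}
\newcommand{\specprop}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
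\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of convergence for inductive sequences]{Short proofs of convergence for inductive sequences of quantum metric spaces and spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L89, 46L30, 58B34}
\keywords{Gromov--Hausdorff propinquity, spectral propinquity, inductive limits, bridge builders, twisted group C*-algebras}

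\begin{abstract}
Farsi, Latr\'emoli\`ere and Packer characterized the convergence of inductive sequences of quantum compact metric spaces by means of automorphisms called bridge builders. They also showed that isometric bridge builders give convergence of inductive sequences of spectral triples, and applied this to twisted group C*-algebras. We give short proofs of these three theorems. The bridge builder comes from two surjections of one C*-algebra which have the same kernel. Spectral convergence comes from one identity valid at all times, which gives an explicit bound. We also show that the isometry assumption is automatic, and that a condition on domains used tacitly in the characterization cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The commutator seminorm of a spectral triple determines a distance on the state space of its C*-algebra \cite{Connes}. Rieffel developed this observation into a theory of quantum metric spaces with its own Gromov--Hausdorff distance \cite{Rieffel98,Rieffel04}. Latr\'emoli\`ere's propinquity $\prop$ is a version of that distance which takes the product of the algebra into account \cite{Lat15}. His spectral propinquity $\specprop$ also takes into account the Hilbert space and the Dirac operator \cite{Lat22,Lat24}.

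Farsi, Latr\'emoli\`ere and Packer \cite{FLP} asked when an inductive limit is also a limit for these distances. They answered with three theorems, which were taken up in \cite{BCFL,FLP2}. We give short proofs of all three. Statement numbers from \cite{FLP} refer to its arXiv version of January 2023.

\medskip

Consider quantum compact metric spaces $(\A_n,\Lip_n)$, $n\in\N\cup\{\infty\}$, where the $\A_n$ are increasing unital subalgebras of $\A_\infty$ with dense union. Let $B_n=\{\Lip_n\leq1\}$. The central notion of \cite{FLP} can be phrased with the Hausdorff distance for the norm of $\A_\infty$.

\begin{definition*}[Definition (\ref{bb-def})]
A \emph{bridge builder} is a $\ast$-automorphism $\pi$ of $\A_\infty$ such that $\Haus(\pi(B_\infty),B_n)\to0$.
\end{definition*}

The first theorem is \cite[Theorem 2.22]{FLP}.

\begin{theorem*}[Theorem (\ref{main-thm})]
Suppose that the domains $\dom\Lip_n$ increase with $n$, and that $M^{-1}\Lip_n\leq\Lip_\infty\leq M\Lip_n$ on $\dom\Lip_n$ for some $M>0$ and all $n$. Then $(\A_n,\Lip_n)$ converges to $(\A_\infty,\Lip_\infty)$ for $\prop$ if and only if every subsequence has a further subsequence admitting a bridge builder.
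\end{theorem*}

That the domains increase is not printed in the statement in \cite{FLP}. It is used in the last claim of the proof there, and it holds in the setting $\dom\Lip_n=\A_n\cap\dom\Lip_\infty$ discussed after that proof. Example (\ref{domain-ex}) shows that the theorem is false without it.

The difficult half is the existence of $\pi$. In \cite{FLP}, the map $\pi$ is built one element at a time, as a limit of target sets in a hyperspace of compact sets. A diagonal argument and a Cauchy argument extend it to the domain of $\Lip_\infty$, and it is then shown in turn to be linear, multiplicative, uniformly approximated and onto. We replace this construction by the first isomorphism theorem. The sequences which are bounded in norm and seminorm along a sequence of tunnels generate a C*-algebra. The two ends of the tunnels give two surjections of this algebra onto $\A_\infty$ with the same kernel, so they differ by an automorphism.

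The algebra is the one behind the Lip-ultraproduct of Guido and Isola \cite{GI}, and a similar one occurs in the proof that the propinquity is complete \cite{Lat15}. Our contribution is its use to produce the bridge builder. The comparison of quantum metric spaces through the Hausdorff distance between their Lipschitz balls goes back to Li \cite{Li}.

\medskip

The second theorem is \cite[Theorem 3.17]{FLP}, with one hypothesis removed.

\begin{theorem*}[Theorem (\ref{spec-thm}) and Proposition (\ref{auto-prop})]
An inductive sequence of metric spectral triples whose inductive limit is a metric spectral triple converges to that limit for $\specprop$ as soon as it admits a bridge builder.
\end{theorem*}

In \cite{FLP} the bridge builder is required to be a full quantum isometry; we show that it always is one. We keep the tunnel used in \cite{FLP}. The comparison of the dynamics there relies on finite nets of vectors and of times, on cut-off functions, and on a theorem of Floricel and Ghorbanpour \cite{FG}. Here it takes one line, because the projection onto the smaller Hilbert space commutes with the Dirac operator. Projections commuting with Dirac operators also appear in the study of collapse in \cite{FL}.

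\medskip

The third theorem is \cite[Theorems 4.11 and 4.16]{FLP}. It covers the noncommutative solenoids and Bunce--Deddens algebras treated there.

\begin{theorem*}[Simplified form of Theorems (\ref{group-thm}) and (\ref{abelian-thm})]
Let $G=\bigcup_nG_n$ be a discrete group with a $2$-cocycle $\sigma$, and consider the spectral triples of Subsection (\ref{triples-sec}). If the triple over $C^\ast_{\mathrm{red}}(G,\sigma)$ is metric, then it is the limit for $\specprop$ of the triples over $C^\ast_{\mathrm{red}}(G_n,\sigma)$. This is the case when $G$ is Abelian and the associated length has bounded doubling.
\end{theorem*}

The estimate along cosets in its proof is taken from \cite{FLP}. We combine it with conditional expectations, as is done for AF algebras in \cite{AL}, and so dispense with the density hypothesis of \cite[Theorem 4.11]{FLP}. Like \cite{FLP}, we quote \cite{CR,LW} to pass from bounded doubling to the metric property. No result of \cite{FLP} is used without proof.

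\section{Bridge Builders and Convergence for the Propinquity}

\subsection{Preliminaries: tunnels and the propinquity}

\begin{notation}
We write $\Nbar=\N\cup\{\infty\}$. The self-adjoint part of a unital C*-algebra $\A$ is $\sa(\A)$, and $\Re a$, $\Im a$ are the real and imaginary parts of $a\in\A$. A seminorm $\Lip$ takes the value $\infty$ outside its domain, and $B(\Lip)=\{\Lip\leq1\}$. Constants $\Omega\geq1$ and $\Omega'\geq0$ are fixed throughout.
\end{notation}

\begin{definition}\label{qcms-def}
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a seminorm on a dense subspace of $\sa(\A)$ such that:
\begin{enumerate}
\item the kernel of $\Lip$ is $\R1$, and $B(\Lip)$ is norm closed;
\item for $a,b\in\dom\Lip$, both $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most
\[
\Omega\big(\norm{a}\Lip(b)+\Lip(a)\norm{b}\big)+\Omega'\Lip(a)\Lip(b);
\]
\item the distance $\mathsf{mk}_\Lip(\varphi,\psi)=\sup_{a\in B(\Lip)}|\varphi(a)-\psi(a)|$ induces the weak-$\ast$ topology on the state space.
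\end{enumerate}
\end{definition}

\begin{theorem}[\cite{Rieffel98,OR}]\label{compact-thm}
Let $\Lip$ be a densely defined seminorm on $\sa(\A)$ with kernel $\R1$, and let $\mu$ be any state. Condition (3) holds if and only if $\{a\in B(\Lip):\mu(a)=0\}$ is totally bounded.
\end{theorem}

In a quantum compact metric space, that set is therefore compact. So is each set $\{a:\Lip(a)\leq r,\ \norm{a}\leq r\}$.

\begin{definition}[\cite{Lat15,Lat17}]
A \emph{quantum isometry} $\psi:(\D,\TLip)\to(\A,\Lip)$ between quantum compact metric spaces is a surjective $\ast$-morphism such that $\Lip(a)=\inf\{\TLip(d):d\in\sa(\D),\ \psi(d)=a\}$ for all $a\in\sa(\A)$. It is \emph{full} if it is bijective.

A \emph{tunnel} $(\D,\TLip,\psi,\theta)$ between two quantum compact metric spaces consists of quantum isometries $\psi$ and $\theta$ from a third one, $(\D,\TLip)$, onto them. Its \emph{extent} is the least $\chi$ such that every state of $\D$ lies within $\mathsf{mk}_\TLip$-distance $\chi$ of a state factoring through $\psi$, and of a state factoring through $\theta$. The \emph{propinquity} $\prop$ is the infimum of the extents of all tunnels.
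\end{definition}

\begin{definition}\label{bb-def}
An \emph{inductive sequence} is a family $(\A_n,\Lip_n)_{n\in\Nbar}$ of quantum compact metric spaces in which $(\A_n)_{n\in\N}$ is an increasing sequence of C*-subalgebras of $\A_\infty$, containing its unit, with dense union. We write $B_n=B(\Lip_n)$. A \emph{bridge builder} is a $\ast$-automorphism $\pi$ of $\A_\infty$ such that
\[
\lim_{n\to\infty}\Haus(\pi(B_\infty),B_n)=0,
\]
where $\Haus$ is the Hausdorff distance for the norm of $\A_\infty$.
\end{definition}

By homogeneity, this says the following for each $\varepsilon>0$ and all large $n$. Every $a\in\dom\Lip_\infty$ has a partner $b$ with $\Lip_n(b)\leq\Lip_\infty(a)$ and $\norm{\pi(a)-b}\leq\varepsilon\Lip_\infty(a)$. Every $b\in\dom\Lip_n$ has a partner $a$ with $\Lip_\infty(a)\leq\Lip_n(b)$ and $\norm{\pi(a)-b}\leq\varepsilon\Lip_n(b)$. This is \cite[Definition 2.20]{FLP}, whose strict inequalities must be read as non-strict for scalars.

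\subsection{Main result}

Sufficiency of bridge builders comes from a standard tunnel, the same as in \cite[Proposition 2.21]{FLP}.

\begin{lemma}\label{tunnel-lemma}
Let $(\A,\Lip)$ and $(\A',\Lip')$ be quantum compact metric spaces with $1_\A\in\A'\subseteq\A$, and let $\varepsilon>\Haus(B(\Lip),B(\Lip'))$. With the two coordinate maps, the seminorm
\[
\TLip(a,b)=\max\left\{\Lip(a),\ \Lip'(b),\ \varepsilon^{-1}\norm{a-b}\right\}
\]
makes $\A\oplus\A'$ a tunnel of extent at most $\varepsilon$.
\end{lemma}

\begin{proof}
The domain of $\TLip$ is dense, and Condition (1) of Definition (\ref{qcms-def}) is clear. Condition (2) follows from $\norm{aa'-bb'}\leq\norm{a}\norm{a'-b'}+\norm{a-b}\norm{b'}$. Fix a state $\mu$ of $\A$. If $\TLip(a,b)\leq1$ and $\mu(a)=0$, then $|\mu(b)|\leq\varepsilon$, so $(a,b)$ lies in a fixed product of two compact sets. This gives Condition (3). By the choice of $\varepsilon$, the coordinate maps send $B(\TLip)$ onto $B(\Lip)$ and $B(\Lip')$, so they are quantum isometries.

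Extend a state $\varphi$ of $\A\oplus\A'$ to a state of $\A\oplus\A$, and put $\nu(x)=\varphi(x,x)$. This is a state of $\A$ and, by restriction, of $\A'$. If $\TLip(a,b)\leq1$, then both $\nu(a)$ and $\nu(b)$ are within $\norm{a-b}\leq\varepsilon$ of $\varphi(a,b)$.
\end{proof}

\begin{theorem}\label{main-thm}
Let $(\A_n,\Lip_n)_{n\in\Nbar}$ be an inductive sequence. Suppose that there is $M>0$ such that, for all $n\in\N$,
\[
\dom\Lip_n\subseteq\dom\Lip_{n+1}\qquad\text{and}\qquad M^{-1}\Lip_n\leq\Lip_\infty\leq M\Lip_n\ \text{ on }\dom\Lip_n.
\]
Then $\prop((\A_n,\Lip_n),(\A_\infty,\Lip_\infty))\to0$ if and only if every subsequence has a further subsequence admitting a bridge builder.
\end{theorem}

\begin{proof}
For any $\ast$-automorphism $\pi$, the space $(\A_\infty,\Lip_\infty\circ\pi^{-1})$ is an isometric copy of $(\A_\infty,\Lip_\infty)$ with ball $\pi(B_\infty)$. Lemma (\ref{tunnel-lemma}) thus bounds the propinquity by $\Haus(\pi(B_\infty),B_n)$. So the condition on subsequences implies convergence.

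Conversely, choose tunnels $(\D_n,\TLip_n,\psi_n,\theta_n)$ from $(\A_\infty,\Lip_\infty)$ to $(\A_n,\Lip_n)$ with extents $\chi_n\to0$. All our assumptions pass to subsequences, so it is enough to find one subsequence with a bridge builder. The norm of a self-adjoint element is computed by states, so the definition of the extent gives
\begin{equation}\label{norm-eq}
\norm{x}\leq\min\big\{\norm{\psi_n(x)},\norm{\theta_n(x)}\big\}+\chi_n\TLip_n(x)\qquad(x\in\dom\TLip_n).
\end{equation}

\emph{Two morphisms.} Let $\mathscr S$ be the real vector space of sequences $d=(d_n)$, with $d_n\in\dom\TLip_n$, for which $\norm{d_n}$ and $\TLip_n(d_n)$ are bounded. By the Leibniz inequality, $\mathscr S+i\mathscr S$ is a unital $\ast$-subalgebra of $\prod_n\D_n$. Let $\E$ be its closure, and fix a free ultrafilter $\mathscr U$ on $\N$. For $d\in\mathscr S$, the sequences $\psi_n(d_n)$ and $\theta_n(d_n)$ are bounded in norm and, as $\Lip_\infty\leq M\Lip_n$, for $\Lip_\infty$. They therefore stay in a compact subset of $\A_\infty$, and the norm limits
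\[
\Psi(d)=\lim_{\mathscr U}\psi_n(d_n),\qquad\Theta(d)=\lim_{\mathscr U}\theta_n(d_n)
\]
exist. These formulas define contractive $\ast$-morphisms on $\mathscr S+i\mathscr S$, which extend to $\Psi,\Theta:\E\to\A_\infty$.

\emph{They have the same kernel.} By (\ref{norm-eq}), we have $\norm{\Psi(d)}=\lim_{\mathscr U}\norm{d_n}=\norm{\Theta(d)}$ for $d\in\mathscr S$, and $\mathscr S$ is dense in $\sa(\E)$.

\emph{They are onto.} Lift $a\in\dom\Lip_\infty$ through $\psi_n$ to $d_n$ with $\TLip_n(d_n)\leq\Lip_\infty(a)+1$. Then $d\in\mathscr S$ by (\ref{norm-eq}), and $\Psi(d)=a$. If $b\in\dom\Lip_m$, then $\Lip_n(b)\leq M\Lip_\infty(b)<\infty$ for $n\geq m$. Lifting $b$ in the same way through $\theta_n$, with $d_n=0$ for $n<m$, gives $\Theta(d)=b$. So both ranges are dense, and the range of a $\ast$-morphism is closed.

Hence $\Theta=\pi\circ\Psi$ for a $\ast$-automorphism $\pi$ of $\A_\infty$.

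\emph{It is a bridge builder along a subsequence.} The maps $\psi_n$ and $\theta_n$ send $B(\TLip_n)$ onto dense subsets of $B_\infty$ and $B_n$, so
\[
\Haus(\pi(B_\infty),B_n)\leq\sup_{x\in B(\TLip_n)}\norm{\pi(\psi_n(x))-\theta_n(x)}.
\]
Suppose that no subsequence of the right-hand side tends to $0$. Then there are $\varepsilon>0$ and $d_n\in B(\TLip_n)$ with $\norm{\pi(\psi_n(d_n))-\theta_n(d_n)}\geq\varepsilon$ for all large $n$. Adding a scalar to $d_n$ affects neither property, so we may assume that a fixed state of $\A_\infty$ vanishes on every $\psi_n(d_n)$. Then $\psi_n(d_n)$ is bounded by Theorem (\ref{compact-thm}), and $d\in\mathscr S$ by (\ref{norm-eq}). The limit along $\mathscr U$ gives $\norm{\pi(\Psi(d))-\Theta(d)}\geq\varepsilon$, a contradiction.
\end{proof}

The inclusion of domains served only to make $\Theta$ onto. Without it, the same proof yields an injective endomorphism $\pi$, and the next example shows that one cannot do better.

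\begin{example}\label{domain-ex}
Let $\A_n=C([0,1])$ for all $n\in\Nbar$, and let $\Lip_\infty$ be the Lipschitz constant. Choose dense open sets $U_n\subseteq[0,1]$ containing $(\frac12,1]$, whose Lebesgue measures $|U_n|$ tend to $\frac12$. Then $u_n(x)=|U_n\cap[0,x]|/|U_n|$ defines a homeomorphism of $[0,1]$. Put $\Lip_n(f\circ u_n)=\Lip_\infty(f)$. Each $(\A_n,\Lip_n)$ is an isometric copy of $(\A_\infty,\Lip_\infty)$, so the propinquity between them is $0$.

The map $u_n$ is $|U_n|^{-1}$-Lipschitz. It has slope $|U_n|^{-1}$ on each component of $U_n$, and $u_n(U_n)$ has full measure. Hence $\Lip_\infty(f\circ u_n)=|U_n|^{-1}\Lip_\infty(f)$ for every Lipschitz $f$, and $\Lip_n\leq\Lip_\infty\leq2\Lip_n$ on $\dom\Lip_n$. However, $|b(\frac12)-b(0)|\leq u_n(\frac12)$ for $b\in B_n$, and $u_n(\frac12)\to0$. A bridge builder for any subsequence would take its values in $\{f:f(0)=f(\frac12)\}$, so none exists.
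\end{example}

\section{Inductive Sequences of Spectral Triples and the Spectral Propinquity}

\subsection{Preliminaries: the spectral propinquity}

A \emph{spectral triple} $(\A,\Hil,\Dirac)$ consists of a unital C*-algebra $\A$ of operators on a Hilbert space $\Hil$ and a self-adjoint operator $\Dirac$ with compact resolvent. One requires that the elements of $\A$ which preserve $\dom\Dirac$ and have bounded commutator with $\Dirac$ be dense. For such a self-adjoint element $a$, put $\Lip_{\Dirac}(a)=\norm{[\Dirac,a]}$. The triple is \emph{metric} if $(\A,\Lip_{\Dirac})$ is a quantum compact metric space.

We recall that, for $a\in\sa(\A)$, the inequality $\Lip_{\Dirac}(a)\leq c$ is equivalent to
\begin{equation}\label{form-eq}
|\inner{a\xi}{\Dirac\eta}-\inner{\Dirac\xi}{a\eta}|\leq c\norm{\xi}\norm{\eta}
\end{equation}
for all $\xi,\eta$ in a core of $\Dirac$. Indeed, (\ref{form-eq}) extends to $\dom\Dirac$ and then shows that $a\xi\in\dom\Dirac^\ast=\dom\Dirac$, so that its left side is $|\inner{[\Dirac,a]\xi}{\eta}|$. In particular, $B(\Lip_{\Dirac})$ is closed. The Leibniz inequality is automatic, so a triple is metric exactly when $\{a\in B(\Lip_{\Dirac}):\mu(a)=0\}$ is totally bounded for some state $\mu$.

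\begin{definition}[\cite{Lat22}]\label{mcc-def}
Fix $\Omega_{\mathrm{mod}},\Omega_{\mathrm{inner}}\geq1$. A \emph{metrical C*-correspondence} $(\mathscr M,\DN,\A,\Lip,\B,\mathsf S)$ consists of quantum compact metric spaces $(\A,\Lip)$ and $(\B,\mathsf S)$, a right Hilbert $\B$-module $\mathscr M$ with a unital action of $\A$ by adjointable operators, and a densely defined norm $\DN\geq\norm{\cdot}$ on $\mathscr M$ with compact unit ball. For $a\in\dom\Lip$ and $\omega,\omega'\in\dom\DN$, one requires
\begin{gather*}
\DN(a\omega)\leq\Omega_{\mathrm{mod}}(\norm{a}+\Lip(a))\DN(\omega),\\
\max\{\mathsf S(\Re\inner{\omega}{\omega'}),\mathsf S(\Im\inner{\omega}{\omega'})\}\leq\Omega_{\mathrm{inner}}\DN(\omega)\DN(\omega').
\end{gather*}
A \emph{metrical quantum isometry} consists of quantum isometries between the left algebras and between the right algebras, together with a continuous linear surjection $\Pi$ between the modules. The three maps must be compatible with both actions and with the inner products, and the norm $\DN$ of the target must be the quotient by $\Pi$ of that of the source.
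\end{definition}

A metric spectral triple gives such a correspondence $(\Hil,\DN,\A,\Lip_{\Dirac},\C,0)$, with $\DN(\xi)=\norm{\xi}+\norm{\Dirac\xi}$ and both constants equal to $1$ \cite[Theorem 2.7]{Lat22}.

\begin{definition}[\cite{Lat22,Lat24}]
A \emph{metrical tunnel} between two metric spectral triples $(\A_j,\Hil_j,\Dirac_j)$, $j=1,2$, is a metrical C*-correspondence, with norm $\TN$, together with metrical quantum isometries onto their correspondences, with module maps $\Pi_j$. Its \emph{extent} is the larger of the extents of the tunnels formed by the left algebras and by the right algebras. Its \emph{$\varepsilon$-reach} is the maximum, over $\{j,k\}=\{1,2\}$, of
\[
\sup_{\DN_j(\xi)\leq1}\ \inf_{\DN_k(\eta)\leq1}\ \sup_{\substack{\TN(\omega)\leq1\\0\leq t\leq1/\varepsilon}}
\left|\inner{e^{it\Dirac_j}\xi}{\Pi_j\omega}-\inner{e^{it\Dirac_k}\eta}{\Pi_k\omega}\right|.
\]
The \emph{spectral propinquity} $\specprop$ is the smaller of $\sqrt2/2$ and the infimum of the $\varepsilon>0$ for which some metrical tunnel has extent and $\varepsilon$-reach less than $\varepsilon$.
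\end{definition}

\subsection{Preliminaries: inductive limits}

\begin{definition}[\cite{FG,FLP}]
A spectral triple $(\A_\infty,\Hil_\infty,\Dirac_\infty)$ is the \emph{inductive limit} of spectral triples $(\A_n,\Hil_n,\Dirac_n)$ when:
\begin{enumerate}
\item the $\A_n$ are increasing unital C*-subalgebras of $\A_\infty$ with dense union;
\item the $\Hil_n$ are increasing closed subspaces of $\Hil_\infty$ with dense union;
\item $\A_n\Hil_n\subseteq\Hil_n$, and $\A_n$ acts on $\Hil_n$ by restriction;
\item $\Dirac_n$ is a restriction of $\Dirac_\infty$.
\end{enumerate}
\end{definition}

We write $\Lip_n=\Lip_{\Dirac_n}$, $B_n=B(\Lip_n)$ and $\Dirac=\Dirac_\infty$, and we let $P_n$ be the projection onto $\Hil_n$. Since $\Dirac_n$ is self-adjoint, the mutually adjoint operators $(\Dirac\pm i)^{-1}$ restrict to $(\Dirac_n\pm i)^{-1}$ on $\Hil_n$. Thus $\Hil_n$ reduces $\Dirac$, and
\begin{equation}\label{reduce-eq}
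\Dirac_nP_n=P_n\Dirac\ \text{ on }\dom\Dirac,\qquad e^{it\Dirac_n}P_n=P_ne^{it\Dirac}\quad(t\in\R).
\end{equation}
Moreover, $P_n\to1$ strongly and $(\Dirac+i)^{-1}$ is compact, so
\[
r_n:=\norm{(1-P_n)(\Dirac+i)^{-1}}\longrightarrow0.
\]

\subsection{Main result}

\begin{theorem}\label{spec-thm}
Let a metric spectral triple $(\A_\infty,\Hil_\infty,\Dirac_\infty)$ be the inductive limit of metric spectral triples $(\A_n,\Hil_n,\Dirac_n)$. Then
\[
\specprop\big((\A_n,\Hil_n,\Dirac_n),(\A_\infty,\Hil_\infty,\Dirac_\infty)\big)\leq2\max\{\Haus(B_\infty,B_n),\,r_n\}.
\]
In particular, the left side tends to $0$ if some bridge builder is a full quantum isometry of $(\A_\infty,\Lip_\infty)$.
\end{theorem}

\begin{proof}
A full quantum isometry maps $B_\infty$ onto itself, so the last assertion follows from the inequality. Let $\varepsilon>\max\{\Haus(B_\infty,B_n),r_n\}$, and let $(\A_\infty\oplus\A_n,\TLip)$ be the tunnel of Lemma (\ref{tunnel-lemma}). View $\Hil_\infty\oplus\Hil_n$ as a correspondence from $\A_\infty\oplus\A_n$ to $\C\oplus\C$, with all operations coordinatewise. On $\dom\Dirac\oplus\dom\Dirac_n$ and on $\sa(\C\oplus\C)$ respectively, set
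\[
\TN(\xi,\eta)=\max\left\{\DN(\xi),\DN(\eta),\varepsilon^{-1}\norm{\xi-\eta}\right\},\qquad\mathsf S(z,w)=\frac{|z-w|}{2\varepsilon}.
\]
The norm $\TN$ dominates the module norm, and its unit ball is closed in a product of two compact balls. The inequalities of Definition (\ref{mcc-def}) hold with constants $1$, because they hold in each coordinate and
\begin{align*}
\norm{a\xi-b\eta}&\leq\norm{a-b}\norm{\xi}+\norm{b}\norm{\xi-\eta}\leq\varepsilon\big(\TLip(a,b)+\norm{(a,b)}\big)\TN(\xi,\eta),\\
|\inner{\xi}{\xi'}-\inner{\eta}{\eta'}|&\leq\norm{\xi-\eta}\norm{\xi'}+\norm{\eta}\norm{\xi'-\eta'}\leq2\varepsilon\,\TN(\xi,\eta)\TN(\xi',\eta').
\end{align*}

For $\xi\in\dom\Dirac$, we have $\DN(P_n\xi)\leq\DN(\xi)$ by (\ref{reduce-eq}), and $\norm{\xi-P_n\xi}\leq r_n\DN(\xi)$. Thus $\TN(\xi,P_n\xi)=\DN(\xi)$. This includes the case $\xi=P_n\xi\in\dom\Dirac_n$, so both coordinate maps are metrical quantum isometries. As $\mathsf S$ describes two points at distance $2\varepsilon$, we have a metrical tunnel of extent $2\varepsilon$.

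To estimate the reach, pair each $\xi$ in the unit ball of $\DN$ with $P_n\xi$. This pairs each vector in the ball of $\Dirac_n$ with itself, so it serves in both directions. If $\TN(\omega,\omega')\leq1$ and $t\in\R$, then (\ref{reduce-eq}) and $\omega'\in\Hil_n$ give
\[
\left|\inner{e^{it\Dirac}\xi}{\omega}-\inner{e^{it\Dirac_n}P_n\xi}{\omega'}\right|=\left|\inner{e^{it\Dirac}\xi}{\omega-\omega'}\right|\leq\varepsilon.
\]
So the reach is at most $\varepsilon$ over any interval of time, and $\specprop\leq2\varepsilon$.
\end{proof}

This proves \cite[Theorem 3.17]{FLP}. Its isometry assumption can be dropped.

\begin{proposition}\label{auto-prop}
In the setting of Theorem (\ref{spec-thm}), every bridge builder $\pi$ is a full quantum isometry of $(\A_\infty,\Lip_\infty)$.
\end{proposition}

\begin{proof}
Let $a\in B_\infty$, and choose $b_n\in B_n$ converging to $\pi(a)$. Given $\xi,\eta\in\dom\Dirac$, write (\ref{form-eq}) for $\Dirac_n$, $b_n$, $P_n\xi$ and $P_n\eta$, with $c=1$. By (\ref{reduce-eq}), its limit is (\ref{form-eq}) for $\Dirac$, $\pi(a)$, $\xi$ and $\eta$. Hence $\pi(B_\infty)\subseteq B_\infty$. So $\pi$ induces an isometry of the compact subset $B_\infty/\R1$ of $\sa(\A_\infty)/\R1$ into itself. An isometry of a compact metric space into itself is onto. Therefore $\pi(B_\infty)=B_\infty$, that is, $\Lip_\infty\circ\pi=\Lip_\infty$.
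\end{proof}

\begin{corollary}
In the setting of Theorem (\ref{spec-thm}), suppose that $\Lip_\infty\leq M\Lip_n$ on $\dom\Lip_n$ for some $M\geq1$ and all $n$. Then convergence for $\prop$, convergence for $\specprop$, and the condition $\Haus(B_\infty,B_n)\to0$ are equivalent.
\end{corollary}

\begin{proof}
The third condition implies the second by Theorem (\ref{spec-thm}), and the second implies the first by definition. Restriction to $\Hil_n$ gives $\Lip_n\leq\Lip_\infty$ on $\sa(\A_n)$. Hence $\dom\Lip_n=\A_n\cap\dom\Lip_\infty$, and Theorem (\ref{main-thm}) applies. Under the first condition, that theorem and Proposition (\ref{auto-prop}) show that every subsequence has a further subsequence along which the third condition holds.
\end{proof}

\section{Spectral Triples on Twisted Group C*-algebras}

\subsection{The spectral triples}\label{triples-sec}

We recall the construction of \cite[Section 4]{FLP}. Let $G=G_\infty$ be a discrete group, written as an increasing union of subgroups $G_n$, and let $\sigma$ be a circle-valued $2$-cocycle of $G$. The other data are as follows.
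\begin{itemize}
\item A length function $\LH$ on $G$, proper on each $G_n$ with $n\in\N$, such that the Hausdorff distance $\delta_n=\sup_{k\in G}\inf_{g\in G_n}\LH(gk)$ between $G_n$ and $G$ tends to $0$.
\item A strictly increasing unbounded function $s:\N\to[0,\infty)$, and a function $\F$ on $G$ with $\F(g)=s(\min\{n:g\in G_n\})$ for $g\notin G_0$. On $G_0$, the function $\F$ takes values in $[0,s(0)]$ and satisfies $\F(g^{-1})=\F(g)$ and $\F(gh)\leq\max\{\F(g),\F(h)\}$. These two relations then hold on all of $G$.
\item Anticommuting self-adjoint unitaries $\gamma_1,\gamma_2$ of a nonzero finite dimensional Hilbert space $E$.
\end{itemize}
Let $\lambda(g)e_h=\sigma(g,h)e_{gh}$ on the standard basis of $\ell^2(G)$. For $n\in\Nbar$, let $\A_n$ be the closed span of $\lambda(G_n)$, acting on the first factor of $\ell^2(G)\otimes E$. Put
\[
\Hil_n=\ell^2(G_n)\otimes E,\qquad\Dirac_n=M_{\LH}\otimes\gamma_1+M_{\F}\otimes\gamma_2\ \text{ on }\Hil_n,
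\]
where $M_f$ is multiplication by $f$.

The operator $\Dirac_n$ is the direct sum of the self-adjoint matrices $\LH(g)\gamma_1+\F(g)\gamma_2$. Their squares are the scalars $\LH(g)^2+\F(g)^2$, which tend to infinity on $G$. So $\Dirac_n$ is self-adjoint with compact resolvent, and the finitely supported vectors form a core. By (\ref{form-eq}), we may compute all commutators below as matrices in the standard basis. For instance, $\norm{[\Dirac_n,\lambda(g)]}\leq\LH(g)+\F(g)$ for $g\in G_n$.

For $k\in G$, the map $V_k:e_g\otimes v\mapsto\sigma(g,k)e_{gk}\otimes v$ is a unitary from $\Hil_n$ onto $\ell^2(G_nk)\otimes E$. It intertwines the actions of $\A_n$, by the cocycle identity. Hence $\A_n$ acts faithfully on $\Hil_n$ and is $C^\ast_{\mathrm{red}}(G_n,\sigma)$. We thus have spectral triples $(\A_n,\Hil_n,\Dirac_n)$ with inductive limit $(\A_\infty,\Hil_\infty,\Dirac_\infty)$.

Finally, the anticommutators of $[\Dirac_n,b]$ with $1\otimes\gamma_1$ and $1\otimes\gamma_2$ are $2[M_{\LH},b]\otimes1$ and $2[M_\F,b]\otimes1$. Therefore, with norms taken on $\ell^2(G_n)$,
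\begin{equation}\label{gamma-eq}
\max\left\{\norm{[M_{\LH},b]},\norm{[M_\F,b]}\right\}\leq\Lip_n(b)\qquad(b\in\sa(\A_n)).
\end{equation}

\subsection{Main result}

\begin{theorem}\label{group-thm}
If $(\A_\infty,\Hil_\infty,\Dirac_\infty)$ is metric, then the triples $(\A_n,\Hil_n,\Dirac_n)$ are metric for large $n$ and converge to it for $\specprop$. Moreover, there are constants $c_n\to1$ such that $c_n\Lip_\infty\leq\Lip_n\leq\Lip_\infty$ on $\sa(\A_n)$ for large $n$. In particular, for fixed $m$, the spaces $(\A_m,\Lip_n)$ converge to $(\A_m,\Lip_\infty)$ for the Lipschitz distance.
\end{theorem}

\begin{proof}
Fix a state $\mu$ of $\A_\infty$. The set $K=\{a\in B_\infty:\mu(a)=0\}$ is compact; let $R$ bound the norms of its elements.

Compression to $\Hil_n$ fixes $\lambda(g)$ for $g\in G_n$ and annihilates it otherwise, so it defines a unital contraction $\mathbb E_n:\A_\infty\to\A_n$ fixing $\A_n$. By (\ref{reduce-eq}), we have $\Lip_n\circ\mathbb E_n\leq\Lip_\infty$. Thus $\mathbb E_n(B_\infty)\subseteq B_n$, and $\Lip_n\leq\Lip_\infty$ on $\sa(\A_n)$. The contractions $\mathbb E_n$ tend to the identity pointwise, hence uniformly on $K$ and on $B_\infty=K+\R1$. So the points of $B_\infty$ are uniformly close to $B_n$ for large $n$.

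For the other direction, take $n$ so large that $\delta_n<\infty$ and $c_n:=1-2R\delta_n>0$. Let $b\in\dom\Lip_n$ with $\mu(b)=0$. Both $\Dirac_\infty$ and $b$ are block diagonal along the right cosets of $G_n$. On the block of $G_n$, their commutator has norm $\Lip_n(b)$. Since $\LH$ is proper on $G_n$, any other coset can be written $G_nk$ with $\LH(k)\leq\delta_n$. On that coset $\F$ is constant, and $|\LH(gk)-\LH(g)|\leq\delta_n$ for $g\in G_n$. Hence
\[
V_k^\ast\Dirac_\infty V_k=(M_{\LH}+X)\otimes\gamma_1+\F(k)\,1\otimes\gamma_2\quad\text{with }\norm{X}\leq\delta_n.
\]
By (\ref{gamma-eq}), we get $\Lip_\infty(b)\leq\Lip_n(b)+2\delta_n\norm{b}<\infty$. As $\norm{b}\leq R\,\Lip_\infty(b)$, it follows that $c_n\Lip_\infty(b)\leq\Lip_n(b)$.

So $\{b\in B_n:\mu(b)=0\}\subseteq c_n^{-1}K$. This shows that the $n$-th triple is metric, and that each point of $B_n$ lies within $(c_n^{-1}-1)R$ of $B_\infty$. Thus $\Haus(B_\infty,B_n)\to0$, and Theorem (\ref{spec-thm}) applies.
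\end{proof}

A function $l\geq0$ with finite sublevel sets has \emph{bounded doubling} if there are $\theta>1$ and $c>0$ such that $|\{l\leq\theta r\}|\leq c\,|\{l\leq r\}|$ for all $r\geq1$. By iteration, any $\theta>1$ may then be used. We need the following result of Christ and Rieffel, extended to twisted algebras by Long and Wu.

\begin{theorem}[\cite{CR,LW}]\label{doubling-thm}
Let $\Gamma$ be a discrete Abelian group with a $2$-cocycle $\sigma$ and a proper length function $l$ with bounded doubling. The self-adjoint finite linear combinations $a$ of the $\lambda(g)$ such that $\norm{[M_l,a]}\leq1$ and $\inner{ae_1}{e_1}=0$ form a totally bounded subset of $C^\ast_{\mathrm{red}}(\Gamma,\sigma)$.
\end{theorem}

\begin{theorem}\label{abelian-thm}
If $G$ is Abelian and $\mathbb L=\max\{\LH,\F\}$ has bounded doubling, then $(\A_n,\Hil_n,\Dirac_n)$ is metric for every $n\in\Nbar$, and
\[
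\lim_{n\to\infty}\specprop\big((\A_n,\Hil_n,\Dirac_n),(\A_\infty,\Hil_\infty,\Dirac_\infty)\big)=0.
\]
\end{theorem}

\begin{proof}
By Theorem (\ref{group-thm}), only the metric property needs proof. The function $l=\LH+\F-\F(1)$ is a proper length function, and $\mathbb L-\F(1)\leq l\leq2\mathbb L$. Its balls $W(r)$ therefore satisfy $|W(5r)|\leq C|W(r)|$ for some $C$ and all large $r$. As balls are finite and nonempty, we may enlarge $C$ so that this holds for all $r>0$.

Fix $n\in\Nbar$, and let $Y\subseteq G_n\cap W(4r)$ be a maximal set whose points are more than $2r$ apart. The sets $yW(r)$, $y\in Y$, are disjoint subsets of $W(5r)$, so $|Y|\leq C$. The sets $y(G_n\cap W(2r))$ cover $G_n\cap W(4r)$. Hence $l$ has bounded doubling on $G_n$.

Since $G_n$ is amenable, there are finitely supported positive definite functions $\phi_j$ on $G_n$, with $\phi_j(1)=1$, which tend pointwise to $1$. Entrywise multiplication by $(\phi_j(gh^{-1}))_{g,h}$ is a unital positive contraction on the bounded operators of $\ell^2(G_n)$. It multiplies $\lambda(g)$ by $\phi_j(g)$ and commutes with $[M_l,\cdot\,]$. Let $a\in B_n$ satisfy $\inner{ae_1}{e_1}=0$. Its images $a_j$ under these maps are self-adjoint finite combinations of the $\lambda(g)$ which converge to $a$ in norm. They satisfy $\inner{a_je_1}{e_1}=0$ and, by (\ref{gamma-eq}), $\norm{[M_l,a_j]}\leq\norm{[M_l,a]}\leq2$. By Theorem (\ref{doubling-thm}), the set of all such $a$ is totally bounded, so the triple is metric.
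\end{proof}

\end{document}
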